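# On faces of the generalized LR-cone: a short proof of the Montagard–Ressayre theorem

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Let $G\subset\hat G$ be connected reductive groups. Each face of the dominant chamber of $G$ cuts out a face of the cone that governs restriction from $\hat G$ to $G$. Montagard and Ressayre computed its dimension in terms of isotropy groups of general points. We give a short proof of their main theorem from textbook facts on algebraic groups. The proof determines the groups involved completely, where the original determines their neutral components. We also correct a criterion that was deduced from the theorem.

## 2. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Consider a connected reductive subgroup $G$ of a connected reductive group $\hat G$, with maximal tori and Borel subgroups $T\subset B\subset G$ and $\hat T\subset\hat B\subset\hat G$. No compatibility between these choices is required. Write $V_\mu$ and $V_{\hat\nu}$ for the simple modules of $G$ and $\hat G$ with highest weights $\mu$ and $\hat\nu$, and put
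$$\mathcal C=\{(\mu,\hat\nu)\ :\ V_\mu\text{ occurs in }V_{\hat\nu}\}.$$
By a result of Brion and Knop (see [El]), this semigroup is finitely generated. The cone it spans is the *generalized LR-cone*. Its facets were described by Knutson, Tao and Woodward [KTW] for tensor products of $\mathrm{GL}_n$. Ressayre [Re] found, in general, a minimal set of inequalities defining it inside the dominant chamber.

Montagard and Ressayre [MR] study the faces that come from the dominance conditions on $\mu$. Call *face* the linear span $\mathcal F$ of a face of the dominant chamber of $G$, and set
$$\mathcal C_{\mathcal F}=\{(\mu,\hat\nu)\in\mathcal C:\mu\in\mathcal F\},\qquad
\delta_{\mathcal F}=(\dim\mathcal C-\dim\mathcal C_{\mathcal F})-(\dim T-\dim\mathcal F).$$
Here the dimension of a set of weights is that of its span. The face is *full* when $\delta_{\mathcal F}=0$. The first result of [MR] is the following (Corollary 1 below).

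**Theorem A.** *If $\mathcal F_1\subset\mathcal F_2$ are faces, then $\delta_{\mathcal F_1}\ge\delta_{\mathcal F_2}\ge 0$.*

The other statements need more notation. To $\mathcal F$ we attach the Levi subgroup $L\supset T$ whose roots are the roots orthogonal to $\mathcal F$, and the parabolic subgroup $P=P^u\rtimes L$ containing $B$. We put $D=[L,L]$, $T_D=T\cap D$ and $B_L=B\cap L$. Let $\hat P=\hat P^u\rtimes\hat L$ be a Levi decomposition of any parabolic subgroup of $\hat G$ such that
$$L\subset\hat L,\qquad P^u\subset\hat P^u. \tag{1}$$
The choice made in [MR] satisfies (1). If $B_{\hat L}$ is a Borel subgroup of $\hat L$, then $L$ acts diagonally on
$$M=\hat{\mathfrak p}^u/\mathfrak p^u\times\hat L/B_{\hat L}.$$
For an algebraic group $R$, write $R^{\rm red}$ for its quotient by its unipotent radical. The second result is then (Corollary 2):

**Theorem B.** *For all $m$ in a nonempty open subset of $M$,*
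$$\delta_{\mathcal F}=\dim (L_m)^{\rm red}-\dim ((B_L)_m)^{\rm red}.$$

Both follow from a description of the diagonalizable group
$$\mathcal C_{\mathcal F}^\vee=\{(t,\hat t)\in T\times\hat T\ :\ \mu(t)\hat\nu(\hat t)=1\text{ for all }(\mu,\hat\nu)\in\mathcal C_{\mathcal F}\}.$$
In its statement, an index $i$ marks the objects attached to $\mathcal F_i$.

**Main Theorem.** *Let $\mathcal F_1\subset\mathcal F_2$ be faces. For all $m$ in a nonempty open subset of $M_1$,*
$$\mathcal C_{\mathcal F_2}^\vee\simeq T_{D_2}\times\big((L_1\cap P_2)_m\big)^{\rm red}.$$

Taking neutral components gives the main theorem of [MR], stated in §6.2 there. (That statement writes $\hat L_1/B_{\hat L_1}$ as the flag variety of $[\hat L_1,\hat L_1]$.)

The proof in [MR], the only earlier one known to us, regards $\mathcal C_{\mathcal F_2}^\vee$ as the kernel of a torus action on a double quotient of $\hat G$. It carries this kernel through birational models and isogenies, and turns it into an isotropy group at the end. This requires quotients by non-reductive groups, factoriality, Rosenlicht's theorem on rational invariants, and choices in $\hat G$ compatible with both faces.

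We need none of these, because we pass to isotropy groups first.

- For a single face, $\mathcal C_{\mathcal F}^\vee\simeq T_D\times(P_x)^{\rm red}$, where $x$ is a general point of the flag variety of $\hat G$ (Section 4). The key step is a short induction on the number of terms of a tensor (Lemma 1). This already gives Theorem A.
- The variety $M$ is a slice in that flag variety, along which $P$ and $L$ have equal isotropy groups (Section 5). The theorem for two faces follows by intersecting with $P_2$.

Several ingredients come from earlier work.

- Proposition 1 is [MR, Proposition 3], and the use of the big cell is also taken from [MR]. A related reduction to a Levi subgroup, for ranks of homogeneous spaces, is due to Panyushev [Pa, Theorem 1.2].
- A quasi-affine homogeneous space with an extra torus action is used by Avdeev and Gorfinkel [AG, §3.1] to compute ranks of weight semigroups.
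- The statement of Lemma 1 is a known consequence of Rosenlicht's theorem [Ro]. Our direct proof adapts the Dedekind–Artin elimination used in proofs of that theorem; compare [RUS, Lemma 3.5].
- Lemma 2 is a form of a lemma of Montagard [Mo, Lemme 1.4].

None of these results is assumed: what we need is proved below.

Finally, [MR, Théorème 3] asserts that all faces are full if $[G,G]$ has a finite isotropy group on $\hat G/\hat B$. As stated, this fails for $\mathrm{GL}_2\subset\mathrm{GL}_3$ (Example 2). Corollary 3 gives the exact condition, which covers all the applications of that criterion in [MR].

## 3. First properties

### 3.1. Notation and standard facts

Varieties are irreducible, and a property holds at *general* points if it holds on a nonempty open subset. For an affine algebraic group $R$, we write $R^u$, $R^\circ$ and $\Xi(R)$ for its unipotent radical, neutral component and character group, and $R_x$ for the isotropy group of a point $x$. Lie algebras are denoted by Gothic letters. If a torus $A$ acts on a variety, a nonzero function $f$ has *weight* $\chi$ when $f(ay)=\chi(a)f(y)$ for all $a$ and $y$.

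Besides highest weight theory and the duality between diagonalizable groups and their character groups, we use the following facts; see [Bo] and [GW].

**(a)** Rational modules of reductive groups are semisimple, and matrix coefficients give $k[\hat G]=\bigoplus_{\hat\nu}V_{\hat\nu}^*\otimes V_{\hat\nu}$.

**(b)** Every closed subgroup of $\hat G$ is the stabilizer of a line in a finite-dimensional $\hat G$-module. Orbits are locally closed and isomorphic to the corresponding coset spaces.

**(c)** A unipotent group $N$ fixes a nonzero vector in every nonzero rational module. It is connected, and $\exp:\mathfrak n\to N$ is an isomorphism of varieties, functorial in $N$.

**(d)** The image of a morphism of varieties contains a dense open subset of its closure.

**(e)** If $\hat P$ and $\hat P^-$ are opposite parabolic subgroups, multiplication $\hat P^u\times\hat P^-\to\hat G$ is an open immersion.

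### 3.2. Restatement of the problem

Fix a face $\mathcal F$ and put $P'=[P,P]=DP^u$. This group has no nontrivial character, and
$$P=P'T,\qquad P'\cap T=T_D.$$
The group $T_D$ is a maximal torus of $D$. A character of $T$ lies in $\mathcal F$ exactly when it is trivial on $T_D$. For the largest face $\Xi(T)_{\mathbb Q}$ we have $P=B$, $T_D=1$ and $\mathcal C_{\mathcal F}=\mathcal C$.

Since $\dim\mathcal C_{\mathcal F}+\dim\mathcal C_{\mathcal F}^\vee=\dim(T\times\hat T)$ and $\dim \mathcal F+\dim T_D=\dim T$, we get
$$\delta_{\mathcal F}=(\dim\mathcal C_{\mathcal F}^\vee-\dim T_D)-\dim\mathcal C^\vee. \tag{2}$$

## 4. The kernel of a torus action

Let $\hat B^-=\hat U^-\rtimes\hat T$ be the Borel subgroup opposite to $\hat B$, and put
$$X=\hat G/\hat B^-,\qquad Y=\hat G/P'.$$
By (b), $P'$ is the stabilizer of a line in a $\hat G$-module. Having no nontrivial character, it is the stabilizer of a vector, so $Y$ is quasi-affine. Since $T$ is commutative and normalizes $P'$, the group $T\times\hat B^-$ acts on $Y$ by
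$$(t,b)\cdot gP'=bgtP'.$$

**Proposition 1.** *The weights of $T\times\hat T$ in $k[Y]^{\hat U^-}$ are the elements of $\mathcal C_{\mathcal F}$. Hence $\mathcal C_{\mathcal F}^\vee$ is the kernel of the action of $T\times\hat T$ on this algebra.*

*Proof.* By (a), the algebra is spanned by the functions $gP'\mapsto\xi_{\hat\nu}(gv)$, where $\xi_{\hat\nu}$ is a lowest weight vector of $V_{\hat\nu}^*$ and $v\in V_{\hat\nu}^{P'}$ is a $T$-eigenvector. If $v$ has weight $\mu$, this function has weight $(\mu,\hat\nu)$. The $T$-eigenvectors fixed by $P'$ are exactly the highest weight vectors for $G$ whose weight is trivial on $T_D$, that is, lies in $\mathcal F$. ∎

For $g\in\hat G$ and $x=g^{-1}\hat B^-\in X$, we have $\hat G_x=g^{-1}\hat B^-g$. Let $\rho_g:\hat G_x\to\hat T$ be the homomorphism sending $p$ to the $\hat T$-component of $gpg^{-1}$. On any closed subgroup $R\subset\hat G_x$, it has unipotent kernel and diagonalizable image. Therefore
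$$R^{\rm red}\simeq\rho_g(R). \tag{3}$$

The next proof uses Lemma 1, a general statement on solvable groups proved independently in Section 7.

**Proposition 2.** *There is a nonempty $P$-stable open subset $\Omega_{\mathcal F}\subset X$ such that*
$$\mathcal C_{\mathcal F}^\vee\simeq T_D\times(P_x)^{\rm red}\qquad\text{for all }x\in\Omega_{\mathcal F}.$$

*Proof.* Let $g\in\hat G$, $y=gP'$ and $x=g^{-1}\hat B^-$. A pair $(t,b)\in T\times\hat B^-$ fixes $y$ if and only if $p=g^{-1}bg$ satisfies $pt\in P'$. In that case $p\in P\cap\hat G_x=P_x$.

Apply Lemma 1 to $Y$, with $N=\hat U^-$ and $A=T\times\hat T$. Together with Proposition 1, it shows that for general $g$ the isotropy group of $y$ has image $\mathcal C_{\mathcal F}^\vee$ in $T\times\hat T$. Thus
$$\mathcal C_{\mathcal F}^\vee=\{(t,\rho_g(p))\ :\ t\in T,\ p\in P_x,\ pt\in P'\}.$$

The second projection maps this group onto $\rho_g(P_x)$, because $P=P'T$. If $\rho_g(p)=1$, then $p$ is unipotent, so it lies in $P'$, as $P/P'$ is a torus. The condition on $t$ then reads $t\in P'\cap T=T_D$. By (3), we obtain an exact sequence of diagonalizable groups
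$$1\longrightarrow T_D\longrightarrow\mathcal C_{\mathcal F}^\vee\longrightarrow(P_x)^{\rm red}\longrightarrow1.$$
It splits, since $\Xi(T_D)$ is a free abelian group.

The map $g\mapsto g^{-1}\hat B^-$ is open, so the isomorphism holds on a nonempty open subset of $X$. Take for $\Omega_{\mathcal F}$ the union of its $P$-translates. ∎

## 5. Reduction to the Levi subgroup

### 5.1. Choice of $\hat P$ and of a slice

Subgroups satisfying (1) exist. Take a one-parameter subgroup $\lambda$ of $T$ that defines $P$ and whose centralizer in $G$ is $L$. Let $\hat P$ be the parabolic subgroup of $\hat G$ defined by $\lambda$, and $\hat L$ the centralizer of $\lambda$ in $\hat G$. From now on we use only (1).

**Proposition 3.** *There is a morphism $\sigma:M\to X$ such that $P^u\sigma(M)$ is open in $X$ and $P_{\sigma(m)}=L_m$ for every $m\in M$.*

*Proof.* Let $\hat P^-$ be the parabolic subgroup opposite to $\hat P$ with Levi subgroup $\hat L$. The Borel subgroup $B_{\hat L}(\hat P^-)^u$ of $\hat G$ is the stabilizer of a point $x_0\in X$. Put
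$$X_0=\hat P^-x_0=\hat Lx_0\simeq\hat L/B_{\hat L}.$$
By (e), the action map $\hat P^u\times X_0\to X$ is injective with open image.

Lemma 2 of Section 7 gives an $L$-stable complement $\mathfrak m$ of $\mathfrak p^u$ in $\hat{\mathfrak p}^u$ such that $(u,v)\mapsto u\exp v$ is a bijection $P^u\times\mathfrak m\to\hat P^u$. Identify $M$ with $\mathfrak m\times X_0$ and set
$$\sigma(v,z)=\exp(v)\,z.$$
This morphism is $L$-equivariant. The map $P^u\times M\to X$, $(u,m)\mapsto u\sigma(m)$, is injective with open image. For $u\in P^u$ and $l\in L$ we have $ul\,\sigma(m)=u\,\sigma(lm)$. Hence $ul$ fixes $\sigma(m)$ if and only if $u=1$ and $lm=m$. ∎

### 5.2. The main theorem and its consequences

*Proof of the Main Theorem.* We have $P_1^u\subset B\subset P_2\subset P_1$. Take $\sigma:M_1\to X$ from Proposition 3 for $\mathcal F_1$, and $\Omega_{\mathcal F_2}$ from Proposition 2.

The set $\Omega_{\mathcal F_2}$ meets the open set $P_1^u\sigma(M_1)$ and is $P_1^u$-stable. So the open set $\sigma^{-1}(\Omega_{\mathcal F_2})$ is nonempty. For $m$ in it,
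$$(P_2)_{\sigma(m)}=P_2\cap(P_1)_{\sigma(m)}=P_2\cap (L_1)_m=(L_1\cap P_2)_m.$$
Proposition 2 at the point $\sigma(m)$ now gives the result. ∎

**Corollary 1.** *For general $x\in X$,*
$$\delta_{\mathcal F}=\dim(P_x)^{\rm red}-\dim(B_x)^{\rm red}.$$
*In particular, Theorem A holds.*

*Proof.* The formula follows from (2) and Proposition 2, applied to $\mathcal F$ and to $\Xi(T)_{\mathbb Q}$. If $\mathcal F_1\subset\mathcal F_2$, then $B_x\subset(P_2)_x\subset(P_1)_x$. By (3), the dimensions of the reductive quotients of these groups are in the same order. ∎

**Corollary 2.** *Theorem B holds.*

*Proof.* Apply the Main Theorem to the pairs $\mathcal F\subset\mathcal F$ and $\mathcal F\subset\Xi(T)_{\mathbb Q}$, intersect the two open sets, and use (2). ∎

**Corollary 3.**

1. *Suppose that $D$ has a finite isotropy group on $M$. Then $\mathcal F$ is full if and only if $L_m^\circ$ is central in $L$ for general $m\in M$.*
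2. *Suppose that $[G,G]$ has a finite isotropy group on $X$. Then all faces are full if and only if $G_x^\circ$ is central in $G$ for general $x\in X$. This holds whenever the connected centre of $G$ is central in $\hat G$, for instance when $G$ is semisimple.*

*Proof.* 1. The dimension of isotropy groups is upper semicontinuous. So there is a nonempty open set $\Omega\subset M$ on which $D_m$ is finite and Theorem B applies. For $m\in\Omega$, the group $L_m^\circ$ maps to the torus $L/D$ with finite kernel, so it is a torus. Hence $\delta_{\mathcal F}=\dim L_m-\dim(B_L)_m$, which vanishes exactly when $L_m^\circ\subset B_L$.

This inclusion holds if $L_m^\circ$ is central. Conversely, let $\mathcal F$ be full and $m\in\Omega$. Then $lL_m^\circ l^{-1}\subset B_L$ for the dense set of $l\in L$ with $lm\in\Omega$, and hence for all $l\in L$. So $L_m^\circ$ lies in the intersection of the Borel subgroups of $L$, which is the centre of $L$.

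2. By Theorem A, all faces are full if and only if the smallest one is. For that face $L=G$, and we may take $\hat P=\hat G$, so that $M\simeq X$. Part 1 gives the equivalence. If the connected centre $Z$ of $G$ is central in $\hat G$, it acts trivially on $X$. Then $G=Z\,[G,G]$ gives $G_x=Z\,[G,G]_x$, so $G_x^\circ=Z$ for general $x$. ∎

## 6. Examples

**Example 1. The tensor product.** Let $G$ be simple and diagonal in $\hat G=G\times G$. The open $G$-orbit in $X$ is $G/T$. So for general $x$, the group $P_x$ is conjugate to the isotropy group in $T$ of a general point of $G/P$. For a torus, this is the kernel of the action, which is finite if $P\ne G$ because $G$ is simple. By Corollary 1, every nonzero face is full and $\delta_{\{0\}}=\dim T$. This recovers [MR, Proposition 7].

**Example 2. The condition in Corollary 3 can fail.** Let $G=\mathrm{GL}_2\subset\hat G=\mathrm{GL}_3$ act on $\langle e_1,e_2\rangle$ and fix $e_3$. Consider the flag
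$$x=\big(\langle e_1+e_3\rangle\subset\langle e_1+e_3,\,e_2\rangle\big).$$
Its stabilizer in $G$ is $\{\mathrm{diag}(1,t):t\in k^*\}$, which meets $[G,G]=\mathrm{SL}_2$ trivially. The hypothesis of [MR, Théorème 3] is therefore satisfied.

By the classical branching rule [GW, §8.1], $\mathcal C$ is given by
$$\hat\nu_1\ge\mu_1\ge\hat\nu_2\ge\mu_2\ge\hat\nu_3,$$
and has dimension $5$. On the face $\mathcal F=\{\mu_1=\mu_2\}$, these inequalities force $\hat\nu_2=\mu_1$, so $\dim\mathcal C_{\mathcal F}=3$. Thus $\delta_{\mathcal F}=(5-3)-(2-1)=1$, and $\mathcal F$ is not full.

The faulty step is in the proof of [MR, Corollaire 4], where $L_x^\circ$ is taken to be central because $D_x$ is finite. It does not affect the main theorem of that paper.

## 7. Auxiliary results

The two lemmas below use only the facts recalled in §3.1.

### 7.1. General isotropy of a solvable group

**Lemma 1.** *Let $H=N\rtimes A$, with $N$ unipotent and $A$ a torus, act on a quasi-affine variety $Y$. Let $S$ be the kernel of the action of $A$ on $k[Y]^N$. For general $y\in Y$, the image of $H_y$ in $A$ is $S$.*

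*Proof.* The image in question is the closed subgroup $A(y)=\{a\in A: ay\in Ny\}$.

*Step 1: $A(y)\subset S$ for general $y$.* The group $S$ is the intersection of the kernels of the weights of $k[Y]^N$, and finitely many of them, say $\chi_1,\dots,\chi_r$, suffice. Choose $h_j\in k[Y]^N$ of weight $\chi_j$. If $a\in A(y)$, then $\chi_j(a)h_j(y)=h_j(y)$. So $A(y)\subset S$ wherever no $h_j$ vanishes.

*Step 2: elimination.* Let
$$\Gamma=\{(y,z)\in Y\times Y: Ny=Nz\}.$$
This set is irreducible, being an image of $N\times Y$. Let $I\subset k[Y]\otimes k[Y]$ be the ideal of elements vanishing on $\Gamma$. It is prime, and it contains no $d\otimes1$ with $d\ne0$. Its zero set is $\overline\Gamma$, because $Y$ is quasi-affine.

Let $H$ act on the first factor only, and abbreviate $(d\otimes1)\varphi$ to $d\varphi$. The group $N$ preserves $\Gamma$, hence $I$. We claim that $S$ also preserves $I$.

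Let $s\in S$ and $\varphi=\sum_{i=1}^n c_i\otimes f_i\in I$. We prove $s\varphi\in I$ by induction on $n$, the case $\varphi=0$ being trivial. For $\varphi\neq0$, the space
$$\Big\{(d_1,\dots,d_n)\in k[Y]^n\ :\ \sum_i d_i\otimes f_i\in I\Big\}$$
is a nonzero rational $N$-module. By (c), it contains a nonzero tuple $(d_i)$ with all $d_i\in k[Y]^N$. We may assume $d_n\ne0$. The element $\psi=\sum_i d_i\otimes f_i$ lies in $I$, and $s$ fixes both $\psi$ and $d_n$. Now
$$\theta=d_n\varphi-c_n\psi=\sum_{i<n}(d_nc_i-c_nd_i)\otimes f_i$$
lies in $I$ and has $n-1$ terms, so $s\theta\in I$ by induction. Therefore
$$d_n\,(s\varphi)=s\theta+(sc_n)\,\psi\in I.$$
Since $I$ is prime and $d_n\otimes1\notin I$, we get $s\varphi\in I$.

*Step 3: $S\subset A(y)$ for general $y$.* Fix $s\in S$. By Step 2, $s$ acts on $\overline\Gamma$ as an automorphism. By (d), $\Gamma$ contains a dense open subset of $\overline\Gamma$, and hence so does $\Gamma\cap s^{-1}\Gamma$. The first projection $\overline\Gamma\to Y$ is onto. So, by (d) again, the image of $\Gamma\cap s^{-1}\Gamma$ contains a nonempty open set $\Omega_s\subset Y$. For $y\in\Omega_s$ there is $z$ with $Ny=Nz=Nsy$, that is, $s\in A(y)$.

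Finally, $S$ is a finite product of finite cyclic groups and copies of $k^*$, and $2$ generates a dense subgroup of $k^*$. So finitely many elements $s_1,\dots,s_q$ generate a dense subgroup of $S$. For $y\in\bigcap_j\Omega_{s_j}$, the closed subgroup $A(y)$ contains them all, and therefore contains $S$. ∎

### 7.2. Cosets in a unipotent group

**Lemma 2.** *Let a reductive group $L$ act by automorphisms on a unipotent group $\hat N$, preserving a closed subgroup $N$. Then $\mathfrak n$ has an $L$-stable complement $\mathfrak m$ in $\hat{\mathfrak n}$ such that the map $N\times\mathfrak m\to\hat N$, $(u,v)\mapsto u\exp v$, is bijective.*

*Proof.* We use induction on $\dim\hat N$, the case $\hat N=1$ being trivial. Let $Z$ be the centre of $\hat N$; it is $L$-stable and of positive dimension.

Apply the induction hypothesis to $NZ/Z\subset\hat N/Z$. By (a), the resulting complement lifts isomorphically to an $L$-submodule $\mathfrak m'\subset\hat{\mathfrak n}$. Then $\hat{\mathfrak n}=(\mathfrak n+\mathfrak z)\oplus\mathfrak m'$, and every element of $\hat N$ is uniquely of the form $w\exp v'$ with $w\in NZ$ and $v'\in\mathfrak m'$.

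Choose an $L$-stable complement $\mathfrak m''$ of $\mathfrak n\cap\mathfrak z$ in $\mathfrak z$. The map $\exp:\mathfrak z\to Z$ is a group isomorphism carrying $\mathfrak n\cap\mathfrak z$ onto $N\cap Z$. So every $w\in NZ$ is uniquely of the form $u\exp v''$ with $u\in N$ and $v''\in\mathfrak m''$.

As $v''$ is central, $\exp v''\exp v'=\exp(v''+v')$. Hence $\mathfrak m=\mathfrak m''\oplus\mathfrak m'$ has the required properties. ∎

## References

[AG] R. Avdeev, N. Gorfinkel, *Harmonic analysis on spherical homogeneous spaces with solvable stabilizer*, arXiv:1106.1070.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[El] A. G. Elashvili, *Invariant algebras*, Adv. Soviet Math. 8 (1992), 57–64.

[GW] R. Goodman, N. Wallach, *Symmetry, Representations, and Invariants*, Graduate Texts in Mathematics 255, Springer, 2009.

[KTW] A. Knutson, T. Tao, C. Woodward, *The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products II*, J. Amer. Math. Soc. 17 (2004), 19–48.

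[Mo] P.-L. Montagard, *Une nouvelle propriété de stabilité du pléthysme*, Comment. Math. Helv. 71 (1996), 475–505.

[MR] P.-L. Montagard, N. Ressayre, *Sur des faces du LR-cône généralisé*, arXiv:math/0406272. All numbering and comments here refer to this text; the later version in Bull. Soc. Math. France 135 (2007) was not consulted.

[Pa] D. Panyushev, *Complexity and nilpotent orbits*, Manuscripta Math. 83 (1994), 223–237.

[Re] N. Ressayre, *Geometric invariant theory and the generalized eigenvalue problem*, Invent. Math. 180 (2010), 389–441; arXiv:0704.2127.

[Ro] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956), 401–443.

[RUS] A. Regeta, C. Urech, I. van Santen, *Group theoretical characterizations of rationality*, arXiv:2409.07864.
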